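\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\mft}{\textsc{Minimum Feasible $k$-Tileset}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\eps}{\varepsilon}

\title{Approximation thresholds for Minimum Feasible Tileset\\ with tiles of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given subsets of a set of symbols (scenarios), \mft{} asks for the fewest sets of $k$ symbols (tiles) such that the symbols of each scenario can be assigned to distinct tiles containing them. The problem has so far been studied for $k=2$. We show that the approximation ratio need not grow with~$k$. For every fixed $k$ and scenarios of bounded size we give a polynomial-time $(1+\ln 2+\eps)$-approximation, and we prove that the constant $1+\ln 2$ is optimal unless $\mathsf P=\NP$. For scenarios of arbitrary size we obtain ratio $3/2+\ln 2+\eps$, and $3+\eps$ for multisets. These two algorithms take expected time $L^{O(\log\log L)}$ on inputs of length~$L$, and expected polynomial time unless the number of scenarios is exponential in the number of symbols. If $k$ is part of the input, the threshold for scenarios of size at most $d$ jumps to exactly~$d$, and for arbitrary scenarios it lies between $(\log k)^{\Omega(1)}$ and $O(\log k/\log\log k)$.
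\end{abstract}

\section{Introduction}

Suppose that each worker can be trained in $k$ skills but performs only one task at a time, and that we know a list of situations, each calling for certain skills simultaneously. How many workers are needed, and what should they be taught? Disser, Kratsch, and Sorge~\cite{DKS} posed this assignment problem and gave a $4/3$-approximation for the case that $k=2$ and no skill is requested twice. They asked whether their positive results extend to larger $k$ and to repeated requests. We study this general problem, keeping their terms \emph{symbol} for a skill and \emph{tile} for a worker.

\begin{quote}
\mft\\
\textbf{Input:} A set $F$ of symbols and a list $\Sc$ of scenarios $S\subseteq F$.\\
\textbf{Problem:} Find a smallest tileset that is feasible for every scenario in $\Sc$.
\end{quote}
A \emph{tile} is a set of at most $k$ symbols, and a \emph{tileset} is a multiset of tiles. A tileset is \emph{feasible} for $S$ if the symbols of $S$ can be assigned to distinct tiles that contain them. In the \emph{multiset version}, a scenario requests each symbol $s$ some number $S(s)$ of times, and every request needs its own tile. Multiplicities in the input and output are written in binary.

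\begin{example}\label{ex}
Let $d\ge 2$ and let $F$ consist of $n$ symbols, divided into groups of size~$k$. If the scenarios are the sets of at most $d$ symbols from distinct groups, then the $n/k$ groups form an optimal tileset.

If instead all sets of at most $d$ symbols are scenarios, take, for suitable $n$, a $k$-regular graph with $n$ edges and girth greater than $d$. Regard its edges as symbols and its $2n/k$ vertices as tiles. Any $d$ edges form a forest and can therefore be assigned to distinct endpoints. So twice as many tiles suffice, whatever $k$ is.
\end{example}

The two tilesets show the trade-off behind our results. A symbol that lies on one tile is cheap, but it can share this tile with other such symbols only if they are never requested together. A symbol that lies on two tiles can be placed without looking at the scenarios. We will spend $\lambda\cdot\OPT$ tiles on symbols of the first kind and at most $2e^{-\lambda}\cdot\OPT$ tiles on the rest. The sum is smallest for $\lambda=\ln 2$, and it turns out that no polynomial-time algorithm does better in general.

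\paragraph{Results and Outline.}
Let $d$ be the size of a largest scenario. The table lists the ratios that we achieve and those that we rule out.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll|cc}
 & & achievable & hard\\\hline
$k$ fixed & $d$ fixed & $1+\ln 2+\eps$ & $1+\ln 2-\eps$ (large $k,d$)\\
$k$ fixed & $d$ arbitrary & $3/2+\ln 2+\eps$\ $^\dagger$ & $1+\ln 2-\eps$ (large $k$)\\
$k$ in the input & $d\geq 2$ fixed & $d$ & $d-\eps$\\
$k$ in the input & $d$ arbitrary & $(1+o(1))\ln k/\ln\ln k$ & $(\log k)^{\Omega(1)}$\ $^\ddagger$
\end{tabular}
\end{center}
The algorithms for arbitrary $d$ are randomized. The one marked $\dagger$ needs time $L^{O(\log\log L)}$ when the number of scenarios is exponential in the number of symbols; all others are polynomial. The bound marked $\ddagger$ assumes that $\NP$ has no quasi-polynomial-time algorithms; the others assume $\mathsf P\ne\NP$.

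We begin with a structural observation on symbols that lie on a single tile (Section~\ref{sec:structure}). We then prove the lower bound $1+\ln 2$ (Section~\ref{sec:hard}) and give the algorithms for fixed $k$, including a $(3+\eps)$-approximation for multisets (Section~\ref{sec:alg}). Section~\ref{sec:unbounded} treats $k$ as part of the input. Finally, the general problem is fixed-parameter tractable in the number of scenarios (Section~\ref{sec:fpt}), which answers the other part of the question in~\cite{DKS}.

\paragraph{Related Work.}
For $k=2$ the problem is $\mathsf{APX}$-hard, and the $4/3$-approximation rests on the fact that some optimal tileset is a forest~\cite{DKS}. For $k\ge3$ we know only of generic guarantees. One tile per symbol gives ratio $k$, and for fixed $k$ the greedy algorithm for submodular cover~\cite{Wolsey} gives ratio $1+\ln|\Sc|$.

Sparse structures that serve many demands are well studied when the demands are random or unrestricted. Examples are concentrators~\cite{Pinsker}, batch codes~\cite{IKOS,PSW}, and process flexibility~\cite{JG}, where expanders were used by Chou et al.~\cite{CCTZ} and by Chen, Zhang, and Zhou~\cite{CZZ}. The scenario-independent parts of our tilesets are structures of this type. Our analysis of them follows the peeling analysis of erasure codes~\cite{LMSS,RU} and is close to cuckoo hashing with three choices~\cite{FPSS}. In contrast to these works, we compete with the best tileset for an arbitrary given list of scenarios.

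Our main reduction starts from Feige's approach to maximum coverage~\cite{Feige} and from Khot's smooth label cover~\cite{Khot}. Two further steps are needed. Scenarios can only express that \emph{pairs} of symbols may share a tile, so the hard set system must be determined by its pairs. Moreover, a tileset need not resemble a cover at all, and we have to extract one from it.

\paragraph{Preliminaries.}
We write $n=|F|$, $m=|\Sc|$, and $L$ for the input length, and we assume that every symbol occurs in a scenario. For $I\subseteq F$, let $\Gamma(I)$ be the collection of tiles that meet $I$, where equal tiles count separately. By Hall's theorem, a tileset is feasible for $S$ if and only if $|\Gamma(I)|\ge|I|$ for all $I\subseteq S$. The \emph{degree} of a symbol is the number of tiles containing it. The degrees in a tileset $\T$ sum to at most $k|\T|$, so
\begin{equation}\label{eq:lb}
\OPT\ \ge\ \max\{n/k,\,d\}.
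\end{equation}
In the multiset version we put $c_s=\max_{S}S(s)$, $n=\sum_s c_s$, and $d=\max_S\sum_s S(s)$. Then \eqref{eq:lb} still holds. We use $\log$ for the binary logarithm.

\section{Degree structure of tilesets}\label{sec:structure}

A \emph{bundle} is a tile no two of whose symbols occur in a common scenario. A bundle serves all of its symbols without help from other tiles. More precisely, if a family of bundles has union $Z$ and $\T$ is feasible for $S\setminus Z$, then the bundles and $\T$ together are feasible for $S$. The following lemma is all that our algorithms for fixed $k$ need to know about an optimal tileset, apart from~\eqref{eq:lb}.

\begin{lemma}\label{lem:greedy}
For fixed $k$, we can compute in polynomial time an integer $t$ with $\max\{n/k,d\}\le t\le\OPT$ and at most $\lceil t\ln 2\rceil$ bundles that together miss at most $kt/2$ symbols.
\end{lemma}

\begin{proof}
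For each integer $t$ between $\max\{n/k,d\}$ and $n$, pick $\lceil t\ln 2\rceil$ bundles greedily, each time covering as many new symbols as possible. Return the smallest $t$ for which at most $kt/2$ symbols remain. It suffices to show that $t=\OPT$ has this property.

Let $R$ be the set of symbols of degree one in an optimal tileset. Summing degrees gives $2n-|R|\le kt$. Two symbols of $R$ on the same tile cannot occur in a common scenario, so $R$ is a union of at most $t$ bundles. We now use the usual greedy analysis~\cite{NWF}. If $z$ symbols are covered, then some bundle covers at least $(|R|-z)/t$ new ones. Hence in the end at least $(1-(1-1/t)^{t\ln 2})|R|\ge|R|/2$ symbols are covered, and at most $n-|R|/2\le kt/2$ remain.
\end{proof}

\section{Hardness of approximation within $1+\ln 2$}\label{sec:hard}

This section is devoted to the following lower bound.

\begin{theorem}\label{thm:hard}
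For every $\eps>0$ there are $d$ and $k_0$ such that, for every $k\ge k_0$, it is $\NP$-hard to approximate \mft{} within $1+\ln 2-\eps$, even if all scenarios have size at most $d$.
\end{theorem}

A \emph{label cover} instance is a bipartite graph with sides $V,W$, alphabets $\Sigma_V,\Sigma_W$, and a map $\pi_{vw}\colon\Sigma_V\to\Sigma_W$ for each edge $vw$. A labeling $f$ \emph{satisfies} $vw$ if $\pi_{vw}(f(v))=f(w)$. We need Khot's smooth version~\cite{Khot} and recall its construction, since the order of the parameters matters.

\begin{lemma}\label{lem:lc}
For every $\theta>0$ there is $p$ such that for every $J$ there are alphabets $\Sigma_V,\Sigma_W$ for which the following holds. For every $q_0$ there is a polynomial-time reduction from \textsc{3-Sat} to label cover such that:
\begin{enumerate}
\item[(a)] the graph is simple and biregular with constant degrees, and the degree $q$ in $W$ is at least~$q_0$;
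\item[(b)] every $\pi_{vw}$ is at most $p$-to-one;
\item[(c)] for all $v$ and $a\ne a'$, at most a $1/J$ fraction of the neighbors $w$ of $v$ have $\pi_{vw}(a)=\pi_{vw}(a')$;
\item[(d)] if the formula is satisfiable, some labeling satisfies all edges; otherwise, every labeling satisfies less than a $\theta$ fraction of them.
\end{enumerate}
\end{lemma}

\begin{proof}
By Feige~\cite{Feige}, we may start from a formula in which each clause has three distinct variables, each variable occurs in five clauses, and either the formula is satisfiable or every assignment violates a constant fraction of the clauses. In the second case, the $u$-fold repetition of the clause--variable game has value less than $\theta$ for some $u=u(\theta)$, by Raz's theorem~\cite{Raz}.

Let $V$ consist of the $Ju$-tuples of clauses. The neighbors of a tuple arise by replacing $u$ of its clauses by one of their variables. A label gives a satisfying assignment for each clause and a value for each variable in the tuple, and $\pi_{vw}$ is restriction. Then (b) holds with $p=4^u$. Two distinct labels differ in some position, and this position is replaced with probability $1/J$, which gives (c). Fixing the replaced positions and the clauses in all other positions leaves the $u$-fold game, which gives (d). Finally, replacing every vertex of $V$ by $q_0$ copies gives (a) and preserves (b)--(d).
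\end{proof}

Next we build a hard covering instance whose sets can be recognized from their pairs. We call its sets \emph{candidates}, and we call two symbols \emph{linked} if they lie in a common candidate.

\begin{lemma}\label{lem:cover}
Let $0<\delta\le\eps\le 1/4$. There is $\kappa_0$ such that, for every multiple $\kappa$ of $\kappa_0$, a 3-CNF formula can be transformed in polynomial time into a set $F$ of $n=\kappa t$ symbols and a family of candidates of size $\kappa$ with the following properties.
\begin{enumerate}
\item[(i)] A symbol outside a candidate $C$ is linked to at most $\delta\kappa$ members of $C$.
\item[(ii)] Every set of more than $\eps\kappa$ pairwise linked symbols is contained in a candidate.
\item[(iii)] If the formula is satisfiable, then $t$ of the candidates partition $F$.
\item[(iv)] Otherwise, for $0\le\lambda\le2$, any $\lambda t$ or fewer candidates miss at least $(e^{-\lambda}-3\eps)n$ symbols.
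\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lc} with $\theta=\eps^5/2$. This fixes $p$, and by decreasing $\delta$ we may assume $\delta\le\eps/(2p)$. Take $J\ge 2p/\delta$, which fixes $\sigma:=|\Sigma_W|$, and then take $q\ge2\sigma^4/\delta$. Let $\Delta$ be the degree in $V$, let $t=|V|$, and let $\kappa_0=\Delta(q-1)(q-2)\cdots(q-\sigma+1)$.

The symbols are $\kappa/\kappa_0$ copies of each pair $(w,x)$, where $w\in W$ and $x\colon\Sigma_W\to N(w)$ is an injective map to the neighbors of $w$. Such a symbol is \emph{attached} to the $\sigma$ vertices in the image of~$x$. For $v\in V$ and $a\in\Sigma_V$, we introduce the candidate
\[
C(v,a)=\{(w,x)\ :\ w\in N(v),\ x(\pi_{vw}(a))=v\}.
\]
It has size $\kappa$, and $|W|q=t\Delta$ gives $n=\kappa t$. We make three observations.
\begin{enumerate}
\item[(A)] For each $v$, a symbol lies in at most $p$ candidates $C(v,a)$. This follows from injectivity and Lemma~\ref{lem:lc}(b).
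\item[(B)] For $a\neq a'$ we have $|C(v,a)\cap C(v,a')|\le\kappa/J$. This follows from injectivity and Lemma~\ref{lem:lc}(c).
\item[(C)] For each vertex $v$ and symbol $s$, at most $\delta\kappa/(2\sigma)$ symbols are attached both to $v$ and to some $v'\ne v$ to which $s$ is attached. Indeed, $\sigma\kappa$ symbols are attached to $v$. At most a fraction $(\sigma-1)/(q-1)\le\sigma/q$ of them are attached to a given $v'\neq v$, and $\sigma^3\kappa/q\le\delta\kappa/(2\sigma)$.
\end{enumerate}

\emph{Property (i).} Let $s\notin C(v,a)$. By (A) and (B), at most $p\kappa/J\le\delta\kappa/2$ members of $C(v,a)$ are linked to $s$ by a candidate at $v$. By (C), at most $\delta\kappa/2$ are linked to $s$ by a candidate at another vertex.

\emph{Property (ii).} Let $K$ be such a set and $s\in K$. Every member of $K$ is attached to one of the $\sigma$ vertices of $s$, so one of these vertices, say $v$, has more than $\eps\kappa/\sigma$ members of $K$ attached to it. A member of $K$ that is not attached to $v$ would be linked to all of them through other vertices, contradicting (C). So all of $K$ is attached to $v$. By (C) again, more than $\eps\kappa/2$ members of $K$ are attached to no other vertex of $s$, and they are linked to $s$ by candidates at $v$. By (A), one candidate contains more than $\eps\kappa/(2p)\ge\delta\kappa$ members of $K$. By (i), it contains all of $K$.

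\emph{Property (iii).} If $f$ satisfies all edges, then $(w,x)$ lies in $C(v,f(v))$ exactly for $v=x(f(w))$.

\emph{Property (iv).} Describe the chosen candidates by lists $A_v\subseteq\Sigma_V$ with $\sum_v|A_v|\le\lambda t$. For $w\in W$ and $b\in\Sigma_W$, let $\mu_{w,b}$ be the fraction of $v\in N(w)$ with $b\in\pi_{vw}(A_v)$. Call $w$ \emph{popular} if $\mu_{w,b}\ge\eps$ for some $b$.

At most an $\eps$ fraction of $W$ is popular. Otherwise, label each popular $w$ by such a $b$. For more than an $\eps^2$ fraction of the edges $vw$, the label of $w$ then lies in $\pi_{vw}(A_v)$. At most a fraction $2\eps^3\le\eps^2/2$ of the edges have $|A_v|>\eps^{-3}$. Labeling each $v$ by a random element of $A_v$ thus satisfies an expected fraction of at least $\eps^5/2$, a contradiction.

Let $\Lambda_w=\sum_b\mu_{w,b}$. By biregularity, the average of $\Lambda_w$ is at most $\lambda$. For a uniformly random map $x\colon\Sigma_W\to N(w)$, not necessarily injective, the probability that no $b$ has $b\in\pi_{x(b)w}(A_{x(b)})$ is $\prod_b(1-\mu_{w,b})$. If $w$ is not popular, this is at least $\exp(-\Lambda_w/(1-\eps))$. The map fails to be injective with probability at most $\sigma^2/q\le\eps$. By convexity, the fraction of missed symbols is therefore at least
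\[
e^{-\lambda/(1-\eps)}-2\eps\ \ge\ e^{-\lambda}-\lambda e^{-\lambda}\frac{\eps}{1-\eps}-2\eps\ \ge\ e^{-\lambda}-3\eps.\qedhere
\]
\end{proof}

We can now prove the theorem. Intuitively, a tile with many symbols of degree one can be occupied by a scenario in many ways, so other symbols cannot rely on it. This may leave further symbols with only one reliable tile, and so on. We show that each tile lost in this process can be charged to one candidate, and that almost all symbols outside these candidates need two of the remaining tiles.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We prove the bound $1+\ln 2-15\eps$ for $\eps\le1/4$. Put $h=\lceil4/\eps\rceil$, $d=2h^h$, and $\delta=\eps/d$. Apply Lemma~\ref{lem:cover}, where $\kappa$ is the largest multiple of $\kappa_0$ with $\kappa\le k$. For $k$ large enough, $k\le(1+\eps)\kappa$. The scenarios are all sets of at most $d$ symbols no two of which are linked. Every candidate is a bundle, so $\OPT\le t$ if the formula is satisfiable.

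Assume that it is unsatisfiable, and let $\T$ be a feasible tileset with $|\T|\le2t$. Call a symbol \emph{light} if its degree is at most $h$. At most $2tk/h\le\eps n$ symbols are not light.

We mark tiles one at a time, in rounds $1,\dots,h$. Each marked tile $T$ receives a candidate $C_T$, and $Z$ always denotes the union of the candidates handed out so far. Let $Q_j$ be the set of tiles marked in the first $j$ rounds, with $Q_0=\emptyset$. A symbol is \emph{$j$-exposed} if it is light and lies on at most one tile outside $Q_{j-1}$. Round $j$ repeats the following step as long as possible.
\begin{quote}
Take an unmarked tile $T$ such that the set $B_T$ of $j$-exposed symbols in $T\setminus Z$ has size greater than $\eps\kappa$. Mark $T$ and choose a candidate $C_T\supseteq B_T$.
\end{quote}
Note that, apart from $T$, all tiles containing a symbol of $B_T$ were marked in earlier rounds. The existence of $C_T$ will follow from the next claim.

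\medskip\noindent\emph{Claim. At any time during round $j$, let $Y$ consist of one $j$-exposed symbol outside $Z$, or of two such symbols that are not linked. Then $|\Gamma(Y)\setminus Q_{j-1}|\ge|Y|$.}
\medskip

To prove the claim, start with $I=Y$ and go through the tiles of $Q_{j-1}$ in the reverse order of marking. Whenever the current tile $T$ meets $I$, add to $I$ a symbol of $B_T$ that is not linked to any symbol of $I$. We call it the \emph{blocker} of $T$.

We check that this is possible. Each blocker is triggered by a symbol of $Y$ or by the blocker of a tile from a strictly later round, and each symbol triggers at most $h$ blockers. Hence we always have $|I|\le2(1+h+\dots+h^{h-1})\le d$. When $T$ is considered, $I$ is disjoint from $C_T$: the set $Y$ avoids $Z$, and $B_{T'}$ avoids $C_T$ for every $T'$ marked after $T$. By Lemma~\ref{lem:cover}(i), at most $d\delta\kappa=\eps\kappa<|B_T|$ symbols of $B_T$ are linked to a symbol of $I$. So the blocker exists, and it is a new symbol.

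The final set $I$ is a scenario. Every tile containing a blocker lies in $Q_{j-1}$ and is either the blocker's own tile or is considered after it. Thus every tile of $\Gamma(I)\cap Q_{j-1}$ has received a blocker, and $|\Gamma(I)|=|I\setminus Y|+|\Gamma(Y)\setminus Q_{j-1}|$. Since $|\Gamma(I)|\ge|I|$, the claim follows.

By the claim, each $j$-exposed symbol outside $Z$ lies on exactly one tile outside $Q_{j-1}$, and two such symbols on the same tile outside $Q_{j-1}$ are linked. In particular, the symbols of $B_T$ are pairwise linked, and $C_T$ exists by Lemma~\ref{lem:cover}(ii).

Now choose a round $j$ in which at most $2t/h\le\eps t$ tiles are marked. Let $\lambda=|Q_j|/t$ and consider $Z$ at the end of this round. Let $s\notin Z$ be $j$-exposed, and let $T$ be its tile outside $Q_{j-1}$. Then $T$ is unmarked, as otherwise $s\in B_T\subseteq Z$. Since the round has ended, there are at most $\eps\kappa$ such symbols per tile, and at most $2\eps n$ in total. By Lemma~\ref{lem:cover}(iv), at least $(e^{-\lambda}-6\eps)n$ symbols are therefore light and not $j$-exposed. Each of them lies on at least two tiles outside $Q_{j-1}$. Using $(1-\eps)t\le n/k\le t$, we obtain
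\[
|\T|\ \ge\ |Q_{j-1}|+2(e^{-\lambda}-6\eps)\frac nk\ \ge\ (\lambda+2e^{-\lambda}-15\eps)\,t\ \ge\ (1+\ln 2-15\eps)\,t.\qedhere
\]
\end{proof}

\section{Constant-factor approximations for every tile size}\label{sec:alg}

Both algorithms for set scenarios in this section have the same form.
\begin{enumerate}
\item Compute $t$ and the bundles of Lemma~\ref{lem:greedy}.
\item Place the at most $kt/2$ remaining symbols on new tiles, independently of the scenarios.
\end{enumerate}
For scenarios of bounded size, two tiles per symbol suffice in Step~2, and we match Theorem~\ref{thm:hard}.

\begin{theorem}\label{thm:bounded}
For all fixed $k$, $d$, and $\eps>0$, \mft{} with scenarios of size at most $d$ has a deterministic polynomial-time $(1+\ln2+\eps)$-approximation.
\end{theorem}

\begin{proof}
We may assume $k,d\ge2$. Fix a $k$-regular graph of girth greater than $d$, which exists by a theorem of Erd\H{o}s and Sachs~\cite{ES}, and let $g$ be its number of vertices. The union of $\lceil t/g\rceil$ disjoint copies has at most $t+g$ vertices and at least $kt/2$ edges. Assign the remaining symbols to distinct edges and use the vertices as tiles. As in Example~\ref{ex}, these tiles are feasible for any $d$ of the remaining symbols. In total we use at most $(1+\ln2)t+g+1$ tiles. This proves the theorem if $t\ge(g+1)/\eps$. Otherwise $n\le kt$ is bounded by a constant, and we use exhaustive search.
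\end{proof}

Large scenarios can contain dense subgraphs of any such graph. We deal with them by using a third tile per symbol.

\begin{theorem}\label{thm:general}
For all fixed $k$ and $\eps>0$, there are randomized algorithms that always compute a $(3/2+\ln2+\eps)$-approximation for \mft{} and a $(3+\eps)$-approximation for its multiset version. Their expected running time is polynomial if $n\ge C'\log(2m)$, where $C'=C'(k,\eps)$ is a constant, and it is $L^{O(\log\log L)}$ in all cases.
\end{theorem}

Let $\G(k,u,D)$ be the random tileset on $ku$ symbols that consists of $D$ independent, uniformly random partitions of the symbols into $u$ tiles of size $k$. We call these partitions \emph{layers}. We first record the standard expansion estimate.

\begin{lemma}\label{lem:expand}
For $1\le i\le u$, the probability that some set $I$ of $i$ symbols has $|\Gamma(I)|<i$ in $\G(k,u,D)$ is at most $\bigl(e^2kD^{1-D}(i/u)^{D-2}\bigr)^i$.
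\end{lemma}

\begin{proof}
Fix $I$ and a set $Q$ of $i$ tile positions, $i_a$ of which are in layer $a$. The probability that $\Gamma(I)\subseteq Q$ is at most $\prod_a(i_a/u)^i\le(i/(Du))^{Di}$. There are at most $(eku/i)^i(eDu/i)^i$ choices for $I$ and $Q$.
\end{proof}

For $D=3$ this bound handles only sets that are small compared with $u$. For larger sets we use that there are few scenarios.

\begin{lemma}\label{lem:three}
For each $k\ge3$ there is $C$ such that the following holds for $u\ge C\log(2m)$. For any $m$ scenarios of size at most $2u$, the tileset $\G(k,u,3)$ is feasible for all of them with probability at least $1/2$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $k$. Let
\[
\varphi(\rho)=\bigl(1-(1-2\rho/k)^{k-1}\bigr)^2,\qquad \rho_0=1,\qquad \rho_{j+1}=\varphi(\rho_j).
\]
We first show that $\rho_j\to0$. The function $(1-x)^{k-1}(1+(k-2)x/2)$ has second derivative $k(k-1)(k-2)x(1-x)^{k-3}/2>0$ on $(0,1)$. So it lies strictly above its tangent $1-kx/2$ there. Substituting $x=2\rho/k$ gives, for $0<\rho\le1$,
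\[
1-(1-2\rho/k)^{k-1}\ <\ \frac{2(k-1)\rho}{k+(k-2)\rho}\ \le\ \sqrt\rho,
\]
where the last step is equivalent to $(1-\sqrt\rho)(k-(k-2)\sqrt\rho)\ge0$. Hence $\varphi(\rho)<\rho$ on $(0,1]$, and $\rho_j\to0$ by continuity. Fix $\ell$ with $\rho_\ell\le1/(16k)$.

Consider the bipartite incidence graph between symbols and tiles. Call an outcome of $\G(k,u,3)$ \emph{good} if
\begin{enumerate}
\item[(a)] it is feasible for every set of at most $u/(2k)$ symbols, and
\item[(b)] for all but at most $u/(8k)$ symbols, the ball of radius $2\ell$ around the symbol is a tree.
\end{enumerate}
By Lemma~\ref{lem:expand}, (a) fails with probability at most $\sum_{1\le i\le u/(2k)}(ki/u)^i$. Each term is at most $2^{-i}$ and tends to zero as $u\to\infty$, so the sum tends to zero. For fixed $j$, there are $O(u^j)$ ways to specify a cycle through $j$ symbols together with the layers of its tiles, and each is present with probability $O(u^{-j})$. So the expected number of cycles of length at most $4\ell$ is $O(1)$, and so is the expected number of exceptions in (b). Thus, for large $u$, the tileset is good with probability at least $3/4$.

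Fix a good tileset, and let $X_0$ contain each symbol independently with probability $2/k$. Obtain $X_{j+1}$ from $X_j$ by deleting every symbol that is the only member of $X_j$ on one of its tiles. Assign each deleted symbol to such a tile. These tiles are distinct, and none of them meets $X_\ell$ if its symbol was deleted in the first $\ell$ steps. By (a), the tileset is therefore feasible for $X_0$ whenever $|X_\ell|\le u/(2k)$.

Suppose that the ball around a symbol $s$ is a tree. Root it at $s$ and discard one of the three branches at $s$. Say that a symbol \emph{$0$-survives} if it is in $X_0$. Say that it \emph{$(j+1)$-survives} if it is in $X_0$ and each of its two child tiles has a child that $j$-survives. By induction, a symbol of $X_j$ at depth at most $2(\ell-j)$ does $j$-survive. Since disjoint subtrees are independent, a symbol at such a depth $j$-survives with probability $(2/k)\rho_j$. Together with (b), this gives
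\[
\mathbb E|X_\ell|\ \le\ 2u\rho_\ell+u/(8k)\ \le\ u/(4k).
\]
Changing whether one symbol belongs to $X_0$ affects only symbols within distance $2\ell$, so it changes $|X_\ell|$ by $O(1)$. By the bounded differences inequality~\cite{McD}, the tileset is infeasible for $X_0$ with probability at most $e^{-cu}$, for a constant $c>0$. The most likely value of $|X_0|$ is $2u$. Conditioning on it shows that the tileset is infeasible for a uniformly random set of $2u$ symbols with probability at most $(ku+1)e^{-cu}$.

Finally, extend each scenario to exactly $2u$ symbols. The distribution of $\G(k,u,3)$ does not change if we apply a uniformly random permutation to the symbols, and this turns each scenario into a uniformly random set of $2u$ symbols. The total failure probability is thus at most $1/4+m(ku+1)e^{-cu}$, which is at most $1/2$ if $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
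For $k\le2$, taking $c_s$ one-symbol tiles for each $s$ (with $c_s=1$ for sets) gives ratio $2$ by~\eqref{eq:lb}. So let $k\ge3$ and $C'=k\max\{2C,3/\eps\}$, with $C$ from Lemma~\ref{lem:three}. If $n<C'\log(2m)$, we try all tilesets with at most $n$ tiles. There are $2^{O(n\log n)}=L^{O(\log\log L)}$ of them. From now on let $n\ge C'\log(2m)$.

\emph{Sets.} Apply Lemma~\ref{lem:greedy} and put $u=\lceil t/2\rceil\ge C\log(2m)$. At most $ku$ symbols remain, and each scenario contains at most $d\le2u$ of them. Add dummy symbols and sample $\G(k,u,3)$ until it is feasible for the remaining parts of all scenarios, which we test by bipartite matching. By Lemma~\ref{lem:three}, the expected number of trials is at most two. Since $t\geq n/k\ge3/\eps$, the number of tiles is at most
\[
\lceil t\ln2\rceil+3\lceil t/2\rceil\ \le\ (3/2+\ln2+\eps)\,t.
\]

\emph{Multisets.} Split each symbol $s$ into $c_s$ copies, and let $S$ request the first $S(s)$ of them. A feasible tileset for the copies yields a feasible tileset for the original instance. Let $z=\lceil\max\{n/k,d\}\rceil\le\OPT$. Lemma~\ref{lem:three} with $u=z$ gives a feasible tileset with $3z$ tiles, in time polynomial in $z$ and $L$.

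This suffices if $z<M:=\lceil\max\{C\log(2m),\,3(|F|+1)/\eps\}\rceil$. Otherwise, let $K=\lfloor z/M\rfloor$ and replace each $S(s)$ by $\lceil S(s)/K\rceil$ before splitting. For $u=\lceil z/K\rceil+|F|$, the new instance has at most $ku$ copies and scenarios of size at most $u$. Moreover, $M\le u\le2M+|F|$. We solve it with $3u$ tiles and take each tile $K$ times. The result is feasible and has $3uK\le3z+3K(|F|+1)\le(3+\eps)z$ tiles.
\end{proof}

\section{Unbounded tile size}\label{sec:unbounded}

We now let $k$ be part of the input. The results of the previous section do not extend to this case, even for scenarios of bounded size.

\begin{theorem}\label{thm:unbounded}
Let $k$ be part of the input.
\begin{enumerate}
\item[(i)] For every fixed $d\ge2$, the problem with scenarios of size at most $d$ has a polynomial-time $d$-approximation, and approximating it within $d-\eps$ is $\NP$-hard for every $\eps>0$.
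\item[(ii)] For arbitrary scenarios, even multisets, ratio $(1+o(1))\ln k/\ln\ln k$ can be achieved in expected polynomial time. There is $\beta>0$ such that, already for sets, no deterministic quasi-polynomial-time algorithm achieves ratio $(\log k)^\beta$ for all large $k$, unless $\NP$ has quasi-polynomial-time algorithms.
\end{enumerate}
\end{theorem}

For the lower bounds we use two results of Zuckerman~\cite{Zuck} on the chromatic number of $\nu$-vertex graphs. First, approximating it within $\nu^{1-\gamma}$ is $\NP$-hard for every $\gamma>0$. Second, for some $\gamma\in(0,1)$, no quasi-polynomial-time algorithm approximates it within $\nu/2^{(\log\nu)^{1-\gamma}}$, unless $\NP$ has quasi-polynomial-time algorithms. The connection to tilesets goes through lexicographic powers of graphs.

\begin{lemma}\label{lem:color}
Let $d\ge2$, $r=\lceil\log d\rceil$, and $0<\eps\le1/4$. Let $G=(V,E)$ be a graph with $\nu$ vertices and chromatic number at most $c$, where $c\le\eps\nu$. In time $\nu^{O(rd)}$ we can construct an instance with $k\le\nu^r$ and scenarios of size at most $d$, such that any $(1-2\eps)d$-approximate solution yields an independent set of size at least $\eta\nu$ in $G$, where
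\[
\eta=\frac\eps r\Bigl(\frac{\eps}{2dc^r}\Bigr)^d.
\]
\end{lemma}

\begin{proof}
Let $G^r$ be the graph on $F=V^r$ in which two tuples are adjacent if their entries in the first position where they differ are adjacent in $G$. The scenarios are the cliques of size at most $d$ in $G^r$, and $k=\lfloor\eps n/c^r\rfloor\geq 1$. The graph $G^r$ can be colored with at most $c^r$ colors. Cutting the color classes into bundles shows that $\OPT\le n/k+c^r\le(1+\eps)n/k$.

The given solution thus has $M\le(1-\eps)dn/k\le2dc^r/\eps$ tiles. Its degrees sum to at most $(1-\eps)dn$, so at least $\eps n$ symbols have degree less than $d$. At least $\eps n/M^d\ge r\eta n$ of these lie on exactly the same tiles. They form a set $A$ with $|\Gamma(A)|<d$, so $A$ contains no clique of size $d$, and hence none of size $2^r$.

It remains to show, by induction on $j$, that from any $A\subseteq V^j$ of density at least $j\eta$ we can compute a clique of size $2^j$ in $G^j[A]$ or an independent set of density at least $\eta$ in $G$. For $j=1$, either $A$ is independent or it contains an edge. For $j>1$, let $U$ be the set of $v$ for which $A_v=\{y:(v,y)\in A\}$ has density at least $(j-1)\eta$. Then $U$ has density at least $\eta$, and we are done if it is independent. Otherwise, take an edge $vw$ in $U$ and apply induction to $A_v$ and $A_w$. If both calls return cliques, then prefixing them with $v$ and $w$ gives a clique of size $2^j$.
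\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
\emph{Upper bounds.} For (i), partition $F$ into $\lceil n/k\rceil\le\OPT$ tiles and take each of them $d$ times. For (ii), assume $k\le|F|$ and let $D$ be the smallest integer with $D^{D-1}\ge3e^2k$. Then $D=(1+o(1))\ln k/\ln\ln k$. By Lemma~\ref{lem:expand}, with probability at least $1-\sum_{i\ge1}3^{-i}=1/2$, the tileset $\G(k,u,D)$ is feasible for all sets of at most $u$ symbols. We take $u=\lceil\max\{n/k,d\}\rceil\le\OPT$. For multisets, we split and scale as in the proof of Theorem~\ref{thm:general}, with $M=D(|F|+1)$, and obtain ratio $D+1$.

\emph{Lower bounds.} Suppose that ratio $(1-2\eps)d$ can be achieved on the instances of Lemma~\ref{lem:color}, for parameters with $c\le\nu^{1/4}$ and $\eta\ge\nu^{-1/4}$. Given a graph on $\nu$ vertices, with $\nu$ large, we repeatedly apply the lemma to the uncolored vertices and give the independent set a new color. Once at most $\sqrt\nu$ vertices remain, each gets its own color. If the chromatic number is at most $c$, this uses at most $2\sqrt\nu$ colors. If some step fails, the chromatic number exceeds $c$, and we use $\nu$ colors. In either case we approximate the chromatic number within $\nu/c$.

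For (i), $d$ and $\eps$ are constants, and $c=\nu^{1/(8rd)}$ gives $\eta=\Omega(\nu^{-1/8})$. All steps take polynomial time, so Zuckerman's first result applies. For (ii), take $\gamma$ from his second result and put
\[
c=2^{(\log\nu)^{1-\gamma}},\qquad d=\lceil(\log\nu)^{\gamma/2}\rceil,\qquad\eps=1/4,\qquad\beta=\gamma/3.
\]
For large $\nu$ we have $(\log k)^\beta\le(r\log\nu)^{\gamma/3}\le d/2$ and $\log(1/\eta)=O(dr\log c)=o(\log\nu)$. All steps take quasi-polynomial time.
\end{proof}

\section{Bounded number of scenarios}\label{sec:fpt}

Disser, Kratsch, and Sorge~\cite{DKS} solve the case of sets and $k=2$ by an integer program that counts how tiles are used across the scenarios. Their counting idea extends to the general problem if we keep separate variables for each symbol and use $n$-fold integer programming. In such a program the variables form blocks $z^1,z^2,\dots$ of equal length, subject to bounds on the variables and to constraints $\sum_sA_1z^s=b_0$ and $A_2z^s=b_s$ for all $s$. Hemmecke, Onn, and Romanchuk~\cite{HOR} showed that a linear objective can be minimized in time $g(A_1,A_2)$ times a fixed polynomial in the input length, for some function $g$.

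\begin{theorem}
The multiset version of \mft, with $k$ part of the input, can be solved exactly in time $f(m)L^{O(1)}$ for some function $f$.
\end{theorem}

\begin{proof}
Let $S_1,\dots,S_m$ be the scenarios. A \emph{pattern} is a family of at most $k$ disjoint nonempty subsets of $\{1,\dots,m\}$. We use a nonnegative integer variable $x_P$ for each pattern $P$, and one variable $y_{s,I}$ of the same kind for each symbol $s$ and nonempty $I\subseteq\{1,\dots,m\}$. We minimize $\sum_Px_P$ subject to
\[
\sum_sy_{s,I}\le\sum_{P\ni I}x_P\quad\text{for all }I,\qquad\qquad\sum_{I\ni i}y_{s,I}\ge S_i(s)\quad\text{for all }s,i.
\]
Given a feasible tileset, fix an assignment for each scenario. For each symbol on a tile, record the set $I$ of scenarios in which the tile provides it. The nonempty sets of one tile form a pattern, and counting gives a solution of the same value.

Conversely, given a solution, create $x_P$ tiles with one place for each $I\in P$. Put $s$ into $y_{s,I}$ of the places of type $I$, filling them in order so that the tileset has a short description. In scenario $S_i$, each tile provides the symbol in its place whose type contains $i$, if there is one. This is feasible.

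Finally, form one block per symbol, consisting of its $y$-variables, its own summand of each $x_P$, and slack variables. The program is then $n$-fold, and its two matrices depend only on $m$ and $\min\{k,m\}$.
\end{proof}

\section{Conclusion}

For fixed tile size, the general assignment problem can be approximated within a constant that does not depend on the tile size. For scenarios of bounded size, the best such constant is $1+\ln2$. If the tile size is part of the input, the best ratio for scenarios of size at most $d$ is exactly~$d$.

Three gaps remain. For fixed $k$ and scenarios of arbitrary size, our bounds $1+\ln2$ and $3/2+\ln2$ differ by $1/2$. The algorithms of Theorem~\ref{thm:general} are not polynomial when the number of scenarios is exponential in the number of symbols; there, the ratio that we can guarantee in polynomial time is $O(\log k/\log\log k)$. Lastly, our algorithms are designed to be uniform in $k$ and do not improve the ratio $4/3$ for $k=2$. It would be interesting to know whether that ratio can be reached for tiles of size two and multiset scenarios.

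\end{document}
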